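\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Leb}{Leb}

\title[Cut-off for arbitrary families of L\'evy-driven OU processes]{A necessary and sufficient condition for cut-off of arbitrary families of L\'evy-driven Ornstein-Uhlenbeck processes}
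\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cut-off phenomenon, Ornstein-Uhlenbeck processes, L\'evy processes, total variation distance, concentration functions.}

\begin{document}

\begin{abstract}
We characterise the cut-off phenomenon in total variation for arbitrary families of L\'evy-driven Ornstein-Uhlenbeck processes in $\R^d$. The drift matrix, the law of the noise and the starting point may depend on the parameter in any way. We only assume that each drift is stable and that each noise has a logarithmic moment. We show that one explicit functional of the data controls the distance to equilibrium from above and from below, with bounds that depend on $d$ alone. This yields necessary and sufficient conditions for cut-off and for window cut-off. Whenever cut-off occurs, the distance to equilibrium is uniformly close to the distance between the limiting distribution and one of its translates, which determines the profile. As an application, we treat the average process for noises that are not stable.
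\end{abstract}
\maketitle

\section{Introduction}

A family of Markov processes has a \emph{cut-off} when its distance to equilibrium falls from one to zero during a period that is negligible compared with the time spent waiting for the fall. The notion comes from the study of card shuffling, see Aldous and Diaconis \cite{AD}. Cut-off has been established in many particular models, but there are few classes of processes in which one can decide for every family whether it occurs. Non-negatively curved diffusions are a recent example, see Salez \cite{Sal}, and we refer to Pedrotti and Salez \cite{PS} for further developments.

This paper concerns Ornstein-Uhlenbeck processes driven by L\'evy processes (OUL processes), that is, solutions of
\begin{equation}\label{sde}
\ud X_t=-QX_t\,\ud t+\ud\xi_t,\qquad X_0=x\in\R^d,
\end{equation}
where the eigenvalues of $Q$ have positive real parts and $\xi$ is a L\'evy process with a logarithmic moment. Following work on Brownian noise by Lachaud \cite{La} and Barrera and Jara \cite{BJ}, Barrera and Pardo \cite[Theorem 2.3]{BP} considered the family obtained by fixing $Q$, $\xi$ and $x\neq0$ and multiplying the noise by $\sqrt\e$. They proved window cut-off in total variation, and profile cut-off when the leading term of $e^{-tQ}x$ does not rotate. Their proof requires an integrability hypothesis {\bf (H)} on the characteristic functions of the transition laws. It also relies on the fact that, after rescaling, all members of the family have the same noise. For this reason their result on averages of independent OUL processes is restricted to stable noise.

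Later work has extended this theorem in several directions. Barrera, H\"ogele and Pardo \cite{BHP2} treated nonlinear coercive drifts with small layered stable noise of index larger than $3/2$, and characterised profile cut-off in that setting. Degenerate noise was allowed in \cite{BHP1,BH}, where total variation is replaced by a Wasserstein distance, and more general driving processes were considered in \cite{BHIV}. Total variation estimates for a single OUL process were obtained by Schilling and Wang \cite{SW} and Wang \cite{Wa}. They require regularity of the L\'evy measure or of the characteristic exponent, and their constants depend on the process, so they do not decide cut-off when the process varies.

Here we solve the problem for all families of the form \eqref{sde} in a fixed dimension. The matrix, the noise and the starting point may all vary with the parameter. The noise may be degenerate, singular or of finite activity, its tails may become arbitrarily heavy along the family, and the eigenvalues of the drift may live on different scales. We define a number $\cR_x(t)$ directly from $Q$, $x$ and the L\'evy triplet. We prove that the distance to equilibrium tends to $0$ exactly when $\cR_x(t)\to0$, and to $1$ exactly when $\cR_x(t)\to\infty$. Criteria for cut-off and window cut-off follow. We also show that the description of the profile found in \cite{BP}, as a distance between translates of the limiting distribution, is valid for every family that has a cut-off.

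Finally, we return to the average process. It has a cut-off if the noise has all moments of order less than $2$, whereas no single moment of order less than $2$ is enough.

\section{Preliminaries and main results}

\subsection{Cut-off phenomenon}
For random vectors $U,V$ in $\R^d$ and $h\in\R^d$, put
\[
\TV(U,V)=\sup_{A\ \mathrm{Borel}}|\PP(U\in A)-\PP(V\in A)|,\qquad \Delta(U,h)=\TV(U+h,U).
\]
Let $(X^{(\e)},\e>0)$ be a family of Markov processes with limits in law $X^{(\e)}_\infty$, and let $d^{(\e)}(t)=\TV(X^{(\e)}_t,X^{(\e)}_\infty)$. Limits along a family are taken as $\e\to0$. Everything applies equally to sequences.

\begin{definition}
Let $t_\e>0$ and $0<w_\e=o(t_\e)$. The family has
\begin{itemize}
\item[i)] \emph{cut-off} at $t_\e$ if $d^{(\e)}(\rho t_\e)$ tends to $1$ for $\rho\in(0,1)$ and to $0$ for $\rho>1$;
\item[ii)] \emph{window cut-off} at $(t_\e,w_\e)$ if, as $\rho\to\infty$,
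\[
\liminf_{\e\to0}d^{(\e)}(t_\e-\rho w_\e)\to1\qquad\text{and}\qquad\limsup_{\e\to0}d^{(\e)}(t_\e+\rho w_\e)\to0;
\]
\item[iii)] \emph{profile cut-off} at $(t_\e,w_\e)$ if, in addition to ii), $d^{(\e)}(t_\e+\rho w_\e)$ converges for every $\rho\in\R$. The limit is called the profile.
\end{itemize}
\end{definition}
We do not require $t_\e\to\infty$, because the class of families studied here is invariant under a change of time unit depending on $\e$.

\subsection{The Ornstein-Uhlenbeck process and its invariant distribution}
A \emph{system} in $\R^d$ is a triple $(Q,\xi,x)$. Here $x\in\R^d$, $Q$ is a real $d\times d$ matrix whose eigenvalues have positive real parts, and $\xi$ is a L\'evy process with characteristic exponent
\[
i\ip a\lambda-\tfrac12\ip\lambda{\Sigma\lambda}+\int\big(e^{i\ip\lambda z}-1-i\ip\lambda z\mathbf 1_{\{|z|\le1\}}\big)\nu(\ud z),
\qquad \int_{|z|>1}\ln|z|\,\nu(\ud z)<\infty.
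\]
By Sato and Yamazato \cite{SY}, the last condition is necessary and sufficient for the solution of \eqref{sde} to converge in law. We denote the limit by $X_\infty$ and take it independent of $\xi$. With $I_t=\int_0^te^{-sQ}\ud\xi_s$, we have
\begin{equation}\label{dec}
X_t\overset{(d)}=I_t+e^{-tQ}x,\qquad X_\infty\overset{(d)}=I_t+e^{-tQ}X_\infty .
\end{equation}
The distance $d_x(t)=\TV(X_t,X_\infty)$ is non-increasing in $t$.

Let $\chi(y)=\max\{-1,\min\{1,y\}\}$. For an infinitely divisible vector $Z$ with Gaussian covariance $G$ and L\'evy measure $\Pi$, define the truncated variance
\[
\Psi_Z(\lambda)=\ip\lambda{G\lambda}+\int\big(1\wedge\ip\lambda y^2\big)\Pi(\ud y),
\]
and define the truncated mean $B_Z(\lambda)$ by the identity, for $u\in\R$,
\[
\E e^{iu\ip\lambda Z}=\exp\Big\{iuB_Z(\lambda)-\frac{u^2}2\ip\lambda{G\lambda}+\int\big(e^{iu\ip\lambda y}-1-iu\chi(\ip\lambda y)\big)\Pi(\ud y)\Big\}.
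\]
For $Z=\xi_1$ these functions are
\begin{align*}
q(\lambda)&=\ip\lambda{\Sigma\lambda}+\int\big(1\wedge\ip\lambda z^2\big)\nu(\ud z),\\
b(\lambda)&=\ip a\lambda+\int\big(\chi(\ip\lambda z)-\ip\lambda z\mathbf 1_{\{|z|\le1\}}\big)\nu(\ud z).
\end{align*}
We abbreviate $\Psi_t=\Psi_{I_t}$, $\Psi_\infty=\Psi_{X_\infty}$ and $B=B_{X_\infty}$. Thus
\[
\Psi_t(\lambda)=\int_0^tq(e^{-sQ^T}\lambda)\,\ud s\quad(0\le t\le\infty),\qquad B(\lambda)=\int_0^\infty b(e^{-sQ^T}\lambda)\,\ud s.
\]
Finally, $H$ denotes the smallest $Q$-invariant subspace that contains the range of $\Sigma$ and the support of $\nu$. Note that $\xi_t-at\in H$.

\subsection{Main results}
Define
\[
\Lambda_x(\lambda)=\Psi_\infty(\lambda)+\big(B(\lambda)-\ip\lambda x\big)^2,\qquad
\Gamma_t(\lambda)=\int_0^tq(e^{sQ^T}\lambda)\,\ud s=\Psi_t(e^{tQ^T}\lambda).
\]
The function $\Lambda_x$ is of the type used by Pruitt \cite{Pr}, and measures the size of $\ip\lambda{X_\infty-x}$. The function $\Gamma_t$ measures how much noise is available by time $t$ to hide this difference. For Brownian noise it is a controllability Gramian. With the convention $1/0=\infty$, put
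\begin{equation}\label{R}
\cR_x(t)=\sup_{\lambda\in\R^d}\ \min\Big\{\Lambda_x(\lambda),\frac1{\Gamma_t(\lambda)}\Big\}\in[0,\infty].
\end{equation}
This is a non-increasing function of $t$.

\begin{theorem}\label{main}
For every $d\ge1$ there are constants $c,C>0$ and functions $\varphi_1,\varphi_2:(0,\infty)\to(0,1]$, with $\varphi_2(R)\to0$ as $R\to\infty$, such that the following holds for every system in $\R^d$ and every $t>0$.
\begin{itemize}
\item[i)] We have $c\,e^{-3/\cR_x(t)}\le d_x(t)\le C\,\cR_x(t)$.
\item[ii)] If $\cR_x(t)<R$, then $d_x(t)\le1-\varphi_1(R)$. If $\cR_x(t)>R$, then $d_x(t)\ge1-\varphi_2(R)$.
\end{itemize}
In particular, along any sequence of systems in $\R^d$ and of times,
\[
d_x(t)\to0\iff\cR_x(t)\to0,\qquad\qquad d_x(t)\to1\iff\cR_x(t)\to\infty.
\]
\end{theorem}

Both bounds in i) have the optimal form. If $d=1$, $Q=1$ and $\xi$ is a Brownian motion with $\Sigma=2$, then $\cR_x(t)^2=(1+x^2)/(e^{2t}-1)$. Take $x=ve^t$ with $v>0$ and let $t\to\infty$. Then $\cR_x(t)\to v$, and the limit of $d_x(t)$ is equivalent to $v/\sqrt{2\pi}$ for small $v$. If instead $\xi$ has standard exponential jumps at rate one, then $X_\infty$ is standard exponential, and $I_t$ is a mixture of this law and an atom of mass $e^{-t}$ at $0$. Since $\Gamma_t\le t$ and $\Lambda_0$ is unbounded, $d_0(t)=e^{-t}\le e^{-1/\cR_0(t)}$.

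The dependence on $d$ cannot be removed. For the product of $d$ copies of the Brownian example, $\cR_0(t)$ does not depend on $d$, while $d_0(t)\to1$ as $d\to\infty$. See \cite{BCL} for cut-off in that regime, which we do not consider.

From now on $(Q_\e,\xi^{(\e)},x_\e)$ is an arbitrary family of systems in $\R^d$, with solutions $X^{(\e)}$ and functionals $\cR^{(\e)}$ given by \eqref{R}. For $R>0$, let
\[
T_\e(R)=\inf\{t>0:\cR^{(\e)}(t)\le R\}\in[0,\infty].
\]
Thus $T_\e(R)$ is the time from which $\Gamma_t\ge1/R$ holds on the set $\{\Lambda_{x_\e}>R\}$.

\begin{theorem}\label{crit}
Let $t_\e>0$ and $0<w_\e=o(t_\e)$.
\begin{itemize}
\item[i)] There is cut-off at $t_\e$ if and only if $T_\e(R)/t_\e\to1$ for every $R>0$.
\item[ii)] There is window cut-off at $(t_\e,w_\e)$ if and only if $T_\e(R)=t_\e+O(w_\e)$ for every $R>0$.
\end{itemize}
\end{theorem}

The lower bounds on $d_x(t)$ will be proved for $\sup_\lambda\TV(\ip\lambda{X_t},\ip\lambda{X_\infty})$. Hence this smaller distance has exactly the same cut-off times and windows.

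We turn to the profile. A \emph{centre} of a law on $\R^d$ is a point $m$ such that every closed half-space containing $m$ has probability at least $1/(d+1)$. Every law has a centre, by a theorem of Rado \cite{Ra}. For $d=1$, the centres are the medians.

\begin{theorem}\label{prof}
Let $m_\e$ be a centre of the law of $X^{(\e)}_\infty$, and let
\[
D^{(\e)}(t)=\Delta\big(X^{(\e)}_\infty,\,e^{-tQ_\e}(x_\e-m_\e)\big).
\]
If the family has a cut-off, then $\sup_{t>0}|d^{(\e)}(t)-D^{(\e)}(t)|\to0$. Consequently, there is profile cut-off at $(t_\e,w_\e)$ if and only if the condition in Theorem \ref{crit} ii) holds and $D^{(\e)}(t_\e+\rho w_\e)$ converges for every $\rho$. This limit is then the profile.
\end{theorem}

When the limiting distributions converge after an affine normalisation, the criterion becomes a product condition: the spectral gap of the drift times the mixing time must diverge.

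\begin{theorem}\label{prod}
Assume that $A_\e(X^{(\e)}_\infty-m_\e)\to Z$ in law, for some invertible matrices $A_\e$, some vectors $m_\e$, and a random vector $Z$ whose law charges no affine hyperplane. Let $\gamma_\e$ be the smallest real part of an eigenvalue of $Q_\e$, and put
\[
v_\e(t)=A_\e e^{-tQ_\e}(x_\e-m_\e),\qquad\tau_\e=\inf\{t\ge0:|v_\e(t)|\le1\}.
\]
Then $Z$ has a density and the convergence to $Z$ holds in total variation. The family has a cut-off if and only if $\gamma_\e\tau_\e\to\infty$. In that case it has window cut-off at $(\tau_\e,1/\gamma_\e)$, and
\[
\sup_{t>0}\big|d^{(\e)}(t)-\Delta(Z,v_\e(t))\big|\to0.
\]
\end{theorem}

The hypothesis holds, for instance, for every family with non-degenerate Gaussian limiting distributions. Theorem \ref{ave} iii) below shows that, in general, a fixed spectral gap and a diverging mixing time do not imply cut-off.

The main step of the proofs is a bound on $\Delta(I_t,h)$ that is uniform in $Q$ and in the noise. Since $I_t$ may have an atom, Fourier inversion cannot be applied to it directly. As in the absolute continuity results of Yamazato \cite{Ya} and Simon \cite{Si}, regularity comes from spreading each jump along its orbit under $e^{-sQ}$. We first choose coordinates in which the noise is isotropic. We then reveal each jump and its approximate time, and apply Fourier inversion to the remaining randomness. This handles the fastest time scale of $Q$. The slower ones are reached by coupling and induction on the dimension.

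Section \ref{further} contains applications. The bounds on $\Delta(I_t,h)$ are established in Section \ref{smooth}, and the theorems are proved in Section \ref{proofs}. The Appendix collects facts about infinitely divisible laws and exponential polynomials. Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\section{Further results}\label{further}

\subsection{Small noise}
We first explain how the main theorem of \cite{BP} is recovered.

\begin{corollary}\label{small}
Let $(Q,\xi,x_0)$ be a system with $x_0\ne0$. The family $(Q,\sqrt\e\,\xi,x_0)$ has a cut-off if and only if $x_0\in H$ and $a\in H$. In that case
\[
\sup_{t>0}\big|d^{(\e)}(t)-\Delta(X_\infty,\e^{-1/2}e^{-tQ}x_0)\big|\to0.
\]
\end{corollary}

Hypothesis {\bf (H)} gives $X_\infty$ a density, and so forces $H=\R^d$. By \cite[Lemma 2.2]{BP}, we have $e^{-tQ}x_0=t^{\ell-1}e^{-\gamma t}(v(t)+o(1))$ for some $\gamma>0$, some integer $\ell\ge1$ and a trigonometric polynomial $v$ that stays away from zero for large $t$. With $t_\e=(2\gamma)^{-1}\ln(1/\e)+(\ell-1)\gamma^{-1}\ln\ln(1/\e)$ and $w_\e\to1/\gamma$, the corollary gives
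\[
d^{(\e)}(t_\e+\rho w_\e)=\Delta\big(X_\infty,(2\gamma)^{1-\ell}e^{-\rho}\,v(t_\e+\rho w_\e)\big)+o(1).
\]
This is the window cut-off of \cite[Theorem 2.3]{BP}, and it is the profile found there when $v$ is constant.

\subsection{Dimension one}
Let $d=1$, $Q=\gamma>0$, and suppose that the noise is not deterministic. Then $\Psi_\infty(r)=\gamma^{-1}\int_0^rq(u)u^{-1}\ud u$ is an increasing bijection of $(0,\infty)$.

\begin{corollary}\label{one}
Consider a family $(\gamma_\e,\xi^{(\e)},x_\e)$ of such systems. Let $m_\e$ be a median of $X^{(\e)}_\infty$, and let $r_\e$ be the inverse of $\Psi^{(\e)}_\infty$. There is cut-off at $t_\e$ if and only if
\[
\frac{\ln\big(|x_\e-m_\e|\,r_\e(K)\big)}{\gamma_\e t_\e}\longrightarrow1\qquad\text{for every }K>0.
\]
\end{corollary}

\subsection{Average process}
Fix a one-dimensional system $(\gamma,\xi,x_0)$ with $x_0\ne0$ and non-deterministic noise, and a positive sequence $\e_n\to0$. Let $\overline X^{(n)}$ be the average of $n$ independent solutions of the system $(\gamma,\sqrt{\e_n}\,\xi,x_0)$. Cut-off for $\overline X^{(n)}$ was proved in \cite{La} for Brownian noise and in \cite[Theorem 3.3]{BP} for stable noise.

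\begin{theorem}\label{ave}
Let $m_n$ be a median of $\overline X^{(n)}_\infty$, and let $\Psi_\infty$ refer to $(\gamma,\xi)$. The sequence $(\overline X^{(n)})$ has cut-off at $t_n$ if and only if
\begin{equation}\label{avecrit}
\ln\Big(\frac{n\,|x_0-m_n|}{\sqrt{\e_n}}\,\Psi_\infty^{-1}(K/n)\Big)\sim\gamma t_n\qquad\text{for every }K>0.
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[i)] If $\E|\xi_1|^p<\infty$ for all $p<2$, there is cut-off at $t_n=(2\gamma)^{-1}\ln(n/\e_n)$.
\item[ii)] If $\xi_1$ has finite variance $\sigma^2$, there is profile cut-off at $(t_n,1/\gamma)$ with $t_n$ as in i). The profile is $\rho\mapsto\PP\big(\sigma|\mathcal N|\le e^{-\rho}|x_0|\sqrt{\gamma/2}\big)$, where $\mathcal N$ is standard Gaussian.
\item[iii)] For every $p\in(0,2)$ there is a symmetric $\xi$ with $\E|\xi_1|^p<\infty$ such that, for $\e_n=1/n$, there is no cut-off at any sequence of times.
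\end{itemize}
\end{theorem}

\section{Smoothness}\label{smooth}

For $0<t<\infty$, $h\in\R^d$ and a non-empty set $E\subset\R^d$, put
\[
\cK_t(h)=\inf\{\Psi_t(\lambda):\ip\lambda h\ge1\},\qquad\|h\|_E=\sup_{\lambda\in E}|\ip\lambda h|.
\]
Both quantities may be infinite. If $E=\{\Psi_t\le K\}$ and $u\ge1$, then
\begin{equation}\label{dual}
\cK_t(h)>K\ \Longrightarrow\ \|h\|_E\le1,\qquad\qquad\|h\|_E<u\ \Longrightarrow\ \cK_t(h)\ge K/u^2.
\end{equation}
The first implication is immediate. For the second, $\ip\lambda h\ge1$ gives $u\lambda\notin E$, so that $K<\Psi_t(u\lambda)\le u^2\Psi_t(\lambda)$.

Suppose that $\lambda$ lies in a $Q^T$-invariant subspace on which all eigenvalues of $Q^T$ have modulus at most one. Then, for every $z$, the function $s\mapsto\ip\lambda{e^{-sQ}z}$ belongs to the class $\cV$ of Lemma \ref{exppol}. We apply part i) of that lemma, integrate over $z$ with respect to $\nu$, and sum over the columns $z$ of $\Sigma^{1/2}$. This gives
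\begin{equation}\label{bern}
\Psi_1(Q^T\lambda)\le C\Psi_1(\lambda),\qquad\qquad\sup_{|s|\le1}q(e^{sQ^T}\lambda)\le C\Psi_1(\lambda).
\end{equation}

\subsection{A single time scale}

\begin{lemma}\label{single}
For every $\delta>0$ there is $p=p(d,\delta)>0$ with the following property. If all eigenvalues of $Q$ have modulus at most one, and $\Psi_1(Q^T\lambda)\ge\delta$ whenever $\ip\lambda h\ge1$, then $\Delta(I_1,h)\le1-p$.
\end{lemma}

\begin{proof}
We may assume $h\neq0$. Put $y_z(s)=e^{-sQ}z$ and $S_z=\int_0^1y_z'(s)y_z'(s)^T\ud s$. Up to an additive constant, $I_1$ is the sum of two independent terms. The first is a Gaussian vector with some covariance $G$. The second is the compensated sum of $y_{z_i}(s_i)$ over a Poisson process $(s_i,z_i)$ on $[0,1]\times\R^d$ with intensity $\ud s\,\nu(\ud z)$. We denote such a sum by $U(G,\nu)$, allowing any non-negative definite $G$ and any L\'evy measure $\nu$ with a logarithmic moment. We associate with it the function
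\[
\Phi(\lambda)=\ip\lambda{G\lambda}+\int\big(1\wedge\ip\lambda{S_z\lambda}\big)\nu(\ud z).
\]
In Steps 1 and 2 we find $K_0=K_0(d)$ such that
\begin{equation}\label{claim}
\Phi\ge K_0\ \text{ on }\{\lambda:\ip\lambda h\ge1\}\quad\Longrightarrow\quad\Delta(U(G,\nu),h)\le\tfrac12 .
\end{equation}

\emph{Step 1: choice of coordinates.} In proving \eqref{claim} we may assume that $G$ is positive definite. Indeed, adding a small multiple of the identity to $G$ increases $\Phi$, and total variation is lower semicontinuous. Let $K$ be a large constant, to be chosen in terms of $d$. On positive definite matrices $A$, consider
\[
K\ln\det A-\tr(AG)-\int\ln\big(1+\tr(AS_z)\big)\nu(\ud z).
\]
Since $\tr S_z=O(|z|^2)$, this function is finite and differentiable. It tends to $-\infty$ when $A$ leaves every compact subset of the open cone, so it has a maximiser $A$. At this point,
\[
KA^{-1}=G+\int\frac{S_z}{1+\tr(AS_z)}\,\nu(\ud z).
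\]
(Equations of this kind define the scatter estimators of Maronna \cite{Ma} and Tyler \cite{Ty}.) Statement \eqref{claim} is invariant under linear changes of coordinates, which replace $Q$ by a similar matrix. After applying $A^{1/2}$, we may therefore assume that
\begin{equation}\label{iso}
K\,\mathrm{Id}=G+\int\frac{S_z}{1+\tr S_z}\,\nu(\ud z).
\end{equation}
Taking traces and using $1\wedge u\le2u/(1+u)$, we get $\Phi\le2dK$ on the unit ball. The hypothesis of \eqref{claim} then gives $K_0\le\Phi(h/|h|^2)\le2dK\max\{1,|h|^{-2}\}$. If $K_0>2dK$, it follows that
\begin{equation}\label{hsmall}
|h|^2\le2dK/K_0 .
\end{equation}

\emph{Step 2: conditional Fourier inversion.} Removing an independent summand can only increase $\Delta$. We remove the jumps in a small neighbourhood of $0$, so that $\nu$ becomes finite while the right-hand side of \eqref{iso} stays between $\frac K2\mathrm{Id}$ and $K\,\mathrm{Id}$.

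For each $z$, divide $[0,1]$ into $n(z)=\lceil(1+\tr S_z)^{1/2}\rceil$ intervals $J$ of equal length, and put
\[
M_{J,z}=|J|\int_Jy_z'(s)y_z'(s)^T\ud s .
\]
Lemma \ref{exppol} i), applied to each coordinate of $y_z'$, gives $\sup_{[0,1]}|y_z'|^2\le C\tr S_z$. Hence $\tr M_{J,z}\le C_1$ for some $C_1=C_1(d)\ge1$.

We condition on the jumps $z_i$ and on the intervals $J_i$ of the corresponding partitions that contain the times $s_i$. The pairs $(J_i,z_i)$ form a Poisson process with intensity $|J|\,\nu(\ud z)$. Given these pairs, the $s_i$ are independent and uniform on the $J_i$. Let $M=G+\sum_iM_{J_i,z_i}$. Then
\[
\E M=G+\int n(z)^{-2}S_z\,\nu(\ud z)
\]
lies between $\frac K8\mathrm{Id}$ and $K\,\mathrm{Id}$. In the Hilbert-Schmidt norm,
\[
\E\|M-\E M\|^2=\int\sum_J|J|\,\|M_{J,z}\|^2\,\nu(\ud z)\le C_1\tr\E M\le C_1dK.
\]
For $K$ large, Chebyshev's inequality shows that, with probability at least $3/4$,
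\begin{equation}\label{good}
\tfrac K{16}\,\mathrm{Id}\le M\le2K\,\mathrm{Id}.
\end{equation}

Let $\phi$ be the conditional characteristic function of $U(G,\nu)$. We parametrise each $J_i$ affinely by $[0,1]$ and apply Lemma \ref{exppol} iii). For a unit vector $w$ and $r>0$, this gives
\[
|\phi(rw)|\le e^{-r^2\ip w{Gw}/2}\prod_i\big(1+r^2\ip w{M_{J_i,z_i}w}\big)^{-\theta}\le(1+r^2)^{-\theta\ip w{Mw}/C_1}.
\]
The last inequality uses $\theta\le1/2$ and $\ln(1+r^2u)\ge(u/C_1)\ln(1+r^2)$ for $0\le u\le C_1$. We now fix $K$ so large that, in addition, $\theta K/(16C_1)\ge d+1$. On the event \eqref{good}, Fourier inversion shows that the conditional law has a density $f$ with Lipschitz constant at most $C$.

For $s,s'\in J$ we have $|y_z(s)-y_z(s')|^2\le\tr M_{J,z}$. So the conditional covariance has trace at most $\tr M\le2dK$, and some ball of radius $4\sqrt{dK}$ has conditional probability at least $7/8$. Therefore
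\[
\int\big(f(y)-f(y-h)\big)^+\ud y\le\tfrac18+CK^{d/2}|h|.
\]
By \eqref{hsmall}, this is at most $1/4$ if $K_0$ is large enough. Averaging over the conditioning proves \eqref{claim}.

\emph{Step 3: arbitrary $\delta$.} Let $U=U(G,\nu)$ represent $I_1$. Jensen's inequality for the jump part and \eqref{bern} for the Gaussian part give $\Psi_1(Q^T\lambda)\le C\Phi(\lambda)$. After dividing $\delta$ by a constant, we may thus assume that $\Phi(\lambda)\ge\delta$ whenever $\ip\lambda h\ge1$. Put
\[
N=\lceil K_0/\delta\rceil,\qquad E=\{\Phi\le\delta\},\qquad\Omega=\Big\{z:\sup_{\lambda\in E}\ip\lambda{S_z\lambda}>N^{-2}\Big\}.
\]
For a bounded subset of $E$, choose vectors $\lambda_j$ as in Lemma \ref{tails} i). If the supremum over this subset exceeds $N^{-2}$, then $\ip{\lambda_j}{S_z\lambda_j}>(2dN)^{-2}$ for some $j$. Markov's inequality and monotone convergence give $\nu(\Omega)\le4d^3N^2\delta$.

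Let $\nu'=\nu|_{\Omega^c}+N^2\nu|_\Omega$, and let $\Phi'$ be the function associated with $U'=U(G,\nu')$. By the definition of $\Omega$, we have $\Phi'(N\lambda)\ge N^2\Phi(\lambda)$ for $\lambda\in E$. If $\ip\lambda h\ge1$, choose $r\in(0,1]$ with $\Phi(r\lambda)=\delta$. Then
\[
N^{-1}\Phi'(N\lambda)\ge N^{-1}\Phi'(Nr\lambda)\ge N\delta\ge K_0.
\]
Thus \eqref{claim} applies to $U(G/N,\nu'/N)$ and the vector $h/N$. Using $N$ independent maximal couplings, we obtain $1-\Delta(U',h)\ge2^{-N}$.

Up to translation, $U$ and $U'$ differ only in the law of the number of jumps that fall in $\Omega$. This number is Poisson with mean $\nu(\Omega)$ for $U$ and $N^2\nu(\Omega)$ for $U'$. The probability that it equals $k$ is at most $N^{2k}$ times larger for $U'$ than for $U$. Choose $n=n(d,\delta)$ such that, for $U'$, it exceeds $n$ with probability at most $2^{-N-2}$. The law of $U'$ is then bounded by $N^{2n}$ times the law of $U$, plus a measure of mass at most $2^{-N-2}$. By Lemma \ref{tv} iii),
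\[
2^{-N}\le1-\Delta(U',h)\le N^{2n}\big(1-\Delta(U,h)\big)+2^{-N-1}.
\]
The lemma follows with $p=2^{-N-1}N^{-2n}$.
\end{proof}

\subsection{Arbitrary drift matrices}

\begin{proposition}\label{overlap}
For $\kappa\in(0,1]$ and $\delta>0$ there is $p=p(d,\kappa,\delta)>0$ with the following property. If $t|\zeta|\ge\kappa$ for every eigenvalue $\zeta$ of $Q$, and $\cK_t(h)\ge\delta$, then $\Delta(I_t,h)\le1-p$.
\end{proposition}

\begin{proof}
Let $\zeta$ be an eigenvalue of largest modulus. Let $W$ be the $Q$-invariant subspace spanned by the real and imaginary parts of a corresponding eigenvector.

\emph{Step 1: the case $h\in W$.} Put $N=\lceil t|\zeta|\rceil$ and $l=t/N$, so that $\kappa/2\le l|\zeta|\le1$. We can write
\[
I_t=\int_0^1e^{-slQ}\ud\tilde\xi_s,\qquad\text{where}\quad\tilde\xi_s=\sum_{k=0}^{N-1}e^{-klQ}\big(\xi_{l(k+s)}-\xi_{lk}\big)
\]
is a L\'evy process on $[0,1]$ with a logarithmic moment. Since $\Psi_t$ depends only on the law of $I_t$, we may assume that $t=1$ and $\kappa/2\le|\zeta|\le1$.

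Let $L=|\zeta|^{-2}(2\Re(\zeta)\,\mathrm{Id}-Q)$. On $W$ we have $Q^2-2\Re(\zeta)Q+|\zeta|^2\mathrm{Id}=0$, hence $QLh=h$. If $\ip\lambda h\ge1$, then $\ip{L^TQ^T\lambda}h\ge1$. By Lemma \ref{id} i) and \eqref{bern},
\[
\delta\le\Psi_1(L^TQ^T\lambda)\le C\kappa^{-4}\,\Psi_1(Q^T\lambda).
\]
So Lemma \ref{single} applies.

\emph{Step 2: induction on $d$.} If $W=\R^d$, which is the case for $d=1$, we are done. Otherwise, let $\pi$ be the orthogonal projection onto $W^\perp$. Then $\pi Q=\bar Q\pi$ for an operator $\bar Q$ on $W^\perp$ whose eigenvalues are among those of $Q$.

Write $I_t\overset{(d)}=U+U'$, where $U$ and $U'$ are independent copies of the integral $I_t$ for the halved L\'evy triplet. Then $\pi U$ is an integral of the same kind in $W^\perp$, with matrix $\bar Q$, and its truncated variance is the restriction of $\Psi_t/2$ to $W^\perp$. By induction, $\Delta(\pi U,\pi h)\le1-p'$ for some $p'=p'(d,\kappa,\delta)>0$. We lift a maximal coupling of the projections by means of conditional distributions. This gives a pair $(U,\tilde U)$, independent of $U'$, with $\tilde U\overset{(d)}=U$ and
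\[
\PP(h'\in W)\ge p',\qquad\text{where}\quad h'=U+h-\tilde U.
\]

Let $E=\{\Psi_t\le K\}$. By Lemma \ref{tails} iii), we can choose $K\in(0,\delta)$, depending only on $d$, $\delta$ and $p'$, so that $\PP(\|U-m\|_E>1)\le p'/4$ for some $m\in\R^d$. The same bound holds for $\tilde U$, and $\|h\|_E\le1$ by \eqref{dual}. Hence, with probability at least $p'/2$, we have both $h'\in W$ and $\|h'\|_E\le3$. On this event $\cK_t(h')\ge K/16$ by \eqref{dual}. Step 1 then gives $\Delta(U',h')\le1-p''$ for some $p''=p''(d,\kappa,\delta)>0$. Finally,
\[
\Delta(I_t,h)=\TV(U'+U+h,\,U'+\tilde U)\le\E\,\Delta(U',h')\le1-p'p''/2.\qedhere
\]
\end{proof}

\subsection{Small translations}
The next bound is a total variation analogue of the concentration inequality in Lemma \ref{id} iii). Its proof extracts Bernoulli variables from the summands. This idea goes back to Mineka \cite{Mi} and was used for OUL processes in \cite{SW}.

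\begin{proposition}\label{decay}
Assume that $t|\zeta|\ge1$ for every eigenvalue $\zeta$ of $Q$, and that $\cK_t(h)\ge K\ge1$. Then
\[
\Delta(I_t,\eta h)\le C\eta K^{-1/2}\qquad\text{for }K^{-1/2}\le\eta\le1.
\]
\end{proposition}

\begin{proof}
Let $N=\lfloor K\rfloor$. Then $I_t$ has the law of a sum of $N$ independent copies of an integral $U$ of the same kind, with $\Psi_U=\Psi_t/N$. By Proposition \ref{overlap}, $\Delta(U,uh)\le1-p$ for all $u\in[0,1]$, where $p=p(d,1,1)$.

If $\Delta(U,v)\le1-p$, there is a measure $\sigma$ of mass $p$ such that both $\sigma$ and $\sigma*\delta_v$, and hence their average, are dominated by the law of $U$. Therefore
\[
U\overset{(d)}=V+\alpha\beta v,
\]
where $\alpha$ is Bernoulli with parameter $p$ and $\beta$ is a fair Bernoulli variable independent of $(V,\alpha)$.

Write $\eta=2^{-k}u_0$ with $u_0\in(1/2,1]$ and an integer $k\ge0$. Then $2^k\le\sqrt K$. We use the above representation with $v=u_0h$ for $\lceil N/2\rceil$ summands. For each $j=1,\dots,k$, we use it with $v=2^{-j}u_0h$ for a further group of $\lfloor N/(2k)\rfloor$ summands. Each of these $k$ groups contains a summand with $\alpha=1$, except on an event of probability at most $k(1-p)^{\lfloor N/(2k)\rfloor}\le C/K$. (For $k=0$ this event is empty.) Let $L$ be the number of summands with $\alpha=1$ among the first $\lceil N/2\rceil$.

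Condition on all the variables $V$ and $\alpha$. Outside the exceptional event, the sum has an independent summand $Su_0h$, where
\[
S=S_0+\sum_{j=1}^k2^{-j}\beta_j
\]
and $S_0$ is binomial with parameters $L$ and $1/2$. The law of $S$ on $2^{-k}\mathbb Z$ is unimodal. So $\Delta(S,2^{-k})$ equals its largest atom, which is at most $2^{-k}(L+1)^{-1/2}$. Since $\E[(L+1)^{-1}]\le2/(pN)$, we obtain
\[
\Delta(I_t,\eta h)\le C/K+2\eta\,(2/(pN))^{1/2}\le C\eta K^{-1/2}.\qedhere
\]
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Preliminaries}
The first lemma deals with degenerate noise and with short times.

\begin{lemma}\label{degen}
\begin{itemize}
\item[i)] If $\lambda\notin H^\perp$, then $\Psi_\infty(u\lambda)\to\infty$ as $u\to\infty$.
\item[ii)] If $\cR_x(t)<\infty$ for some $t$, then $a-Qx\in H$.
\item[iii)] If $H=\R^d$ and $\cR_x(t)<R$, then $t|\zeta|\ge\min\{1,cR^{-2}\}$ for every eigenvalue $\zeta$ of $Q$.
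\end{itemize}
\end{lemma}

\begin{proof}
i) The claim is clear if the Gaussian part of $\Psi_\infty(\lambda)$ is positive. Otherwise, for $z$ in a set of positive $\nu$-measure, the analytic function $s\mapsto\ip\lambda{e^{-sQ}z}$ is not identically zero. It is then non-zero almost everywhere on $(0,\infty)$, and monotone convergence applies.

ii) The space $H^\perp$ is $Q^T$-invariant. On it we have $q=0$ and $b(\lambda)=\ip a\lambda$, hence $\Gamma_t=0$ and $\Lambda_x(\lambda)=\ip\lambda{Q^{-1}a-x}^2$. This quadratic form is bounded by $\cR_x(t)$, so it vanishes.

iii) The functions $\Lambda_x$ and $\Gamma_t$ and the product $t|\zeta|$ do not depend on the unit of time. We may thus assume that $|\zeta|=1$ and $t\le1$. Take $\lambda\neq0$ in the real span of the real and imaginary parts of an eigenvector of $Q^T$ for $\zeta$. By i), we can normalise it so that $\Psi_\infty(\lambda)=R$. Then $\Lambda_x(\lambda)>\cR_x(t)$, which forces $\Gamma_t(\lambda)>1/R$. On the other hand, $\Gamma_t(\lambda)\le CtR$ by \eqref{bern}.
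\end{proof}

Let $\gamma$ be the smallest real part of an eigenvalue of $Q$, and let $u>0$. The Cayley-Hamilton theorem for $e^{-uQ^T}$ gives real numbers $a_k(u)$ such that, for all $t$,
\begin{equation}\label{CH}
e^{-tQ^T}=\sum_{k=1}^da_k(u)\,e^{-(t-ku)Q^T},\qquad|a_k(u)|\le\binom dke^{-\gamma u}.
\end{equation}

\begin{lemma}\label{doubling}
For $0<s\le t<\infty$ we have $\Psi_t\le(t/s)^C\,\Psi_s$.
\end{lemma}

\begin{proof}
By \eqref{CH} and Lemma \ref{id} i), $q(e^{-tQ^T}\lambda)\le C\sum_kq(e^{-(t-ku)Q^T}\lambda)$. Integrating over $u\in(0,t/d)$ gives $t\,\partial_t\Psi_t(\lambda)\le C\Psi_t(\lambda)$. Hence $t^{-C}\Psi_t(\lambda)$ is non-increasing.
\end{proof}

The next lemma is false for general infinitely divisible laws, because a large truncated mean can be cancelled exactly by one jump.

\begin{lemma}\label{anti}
There is a function $\varphi$, depending only on $d$, with $\varphi(R)\to0$ as $R\to\infty$, such that $\PP(|\ip\lambda{X_\infty-x}|\le2)\le\varphi(R)$ whenever $\Lambda_x(\lambda)\ge R$.
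\end{lemma}

\begin{proof}
Take a sequence of systems and vectors with $\Lambda_x(\lambda)\to\infty$, and let $Z=\ip\lambda{X_\infty-x}$. It suffices to show that $\PP(|Z|\le2)\to0$ along a subsequence. If $\Psi_\infty(\lambda)$ is unbounded, this follows from Lemma \ref{id} iii). So assume that $\Psi_\infty(\lambda)\le K$. Then $\beta=B(\lambda)-\ip\lambda x$ satisfies $|\beta|\to\infty$.

Realise $Z$ through a Poisson process of jumps. Its intensity $\Pi$ is the image of $\ud s\,\nu(\ud z)$ under $(s,z)\mapsto\ip\lambda{e^{-sQ}z}$, restricted to $\R\setminus\{0\}$. Fix $M>1$. If the jumps of modulus larger than $M$ are deleted, the resulting variable has variance at most $M^2K$ and mean within $MK$ of $\beta$. By Chebyshev's inequality, the probability that $|Z|\le2$ and there is no such jump tends to $0$.

By the Mecke formula, the probability that $|Z|\le2$ and there is such a jump is at most
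\[
\int_{|y|>M}\PP(|Z+y|\le2)\,\Pi(\ud y)\le\sup_{|y_0|>M}\Pi([y_0-4,y_0+4]).
\]
Apply Lemma \ref{level} to $f(s)=\ip\lambda{e^{-sQ}z}/y_0$ and integrate over $z$. For $M$ large, this gives
\[
\Pi([y_0-4,y_0+4])\le\omega_d(4/M)\,\Psi_\infty(\lambda/y_0)\le\omega_d(4/M)K.
\]
Thus $\limsup\PP(|Z|\le2)\le\omega_d(4/M)K$. Now let $M\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Lower bounds.} Assume that $\cR_x(t)>R$, and choose $\lambda$ with $\Lambda_x(\lambda)>R$ and $\Gamma_t(\lambda)<1/R$. Put $U=\ip\lambda{e^{tQ}I_t}$ and $Z=\ip\lambda{X_\infty-x}$. These variables are independent, and
\[
\Psi_U(1)=\Gamma_t(\lambda),\qquad\Psi_Z(1)+B_Z(1)^2=\Lambda_x(\lambda).
\]
Applying the map $y\mapsto\ip\lambda{e^{tQ}y-x}$ to \eqref{dec}, we get $d_x(t)\ge\TV(U,U+Z)$.

By Lemma \ref{tails} ii), $\PP(|U-B_U(1)|>1)\le C/R$. Testing with the interval of radius one around $B_U(1)$ and using Lemma \ref{anti}, we find
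\[
d_x(t)\ge1-C/R-\PP(|Z|\le2)\ge1-C/R-\varphi(R).
\]
This gives $\varphi_2$.

Next let $\vartheta=\sup_{0\le u\le1}|1-\E e^{iuZ}|$. Comparing the characteristic functions of $U$ and $U+Z$, and using Lemma \ref{id} i), we get $d_x(t)\ge\frac12e^{-2/R}\vartheta$. If $\vartheta\le1/2$, the characteristic exponent $g$ of $Z$ satisfies $|g|\le2\vartheta$ on $[0,1]$. The inequalities $1-y^{-1}\sin y\ge c(1\wedge y^2)$ and $|\sin y-\chi(y)|\le2(1\wedge y^2)$ give
\[
c\,\Psi_Z(1)\le-\int_0^1\Re g(u)\,\ud u\le2\vartheta,\qquad|B_Z(1)|\le|g(1)|+2\Psi_Z(1)\le C\vartheta.
\]
Hence $R\le C\vartheta$. In all cases $\vartheta\ge c(1\wedge R)\ge ce^{-1/R}$. Letting $R\uparrow\cR_x(t)$ proves the lower bound in i).

\emph{Upper bounds.} Assume that $\cR_x(t)<R$. By Lemma \ref{degen} ii), the process $X-x$ solves the system in $H$ with matrix $Q|_H$, noise $\xi_s-sQx$ and starting point $0$. In particular, $\Lambda_x(\lambda)$ and $\Gamma_t(\lambda)$ depend only on the projection of $\lambda$ onto $H$. The system in $H$ therefore has the same distance and the same functional \eqref{R}. If $H=\{0\}$, the distance is zero. So we may assume that $H=\R^d$, and Lemma \ref{degen} iii) applies.

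Put $Y=X_\infty-x$ and $E=\{\Gamma_t\le1/R\}$. By \eqref{dec} and Lemma \ref{tv} ii),
\begin{equation}\label{conv}
d_x(t)\le\E\,\Delta(I_t,e^{-tQ}Y),
\end{equation}
where the expectation is taken over $Y$. By \eqref{R}, we have $\Psi_Y+B_Y^2=\Lambda_x\le R$ on $E$. Lemma \ref{tails} ii) gives
\begin{equation}\label{Ytail}
\E[1\wedge\|Y\|_E^2]\le CR,\qquad\PP\big(\|Y\|_E\le C(1+R)\big)\ge\tfrac12e^{-dR}.
\end{equation}
Since $E=e^{-tQ^T}\{\Psi_t\le1/R\}$, relation \eqref{dual} shows that, for $u\ge1$,
\begin{equation}\label{dual2}
\|y\|_E<u\quad\Longrightarrow\quad\cK_t(e^{-tQ}y)\ge1/(Ru^2).
\end{equation}
Thus, with probability at least $\frac12e^{-dR}$, Proposition \ref{overlap} applies to $h=e^{-tQ}Y$, with $\kappa$ and $\delta$ depending only on $d$ and $R$. Together with \eqref{conv}, this gives $\varphi_1$.

For the upper bound in i), we may assume that $R$ is so small that $K=1/(4R)\ge1$ and that Lemma \ref{degen} iii) gives $t|\zeta|\ge1$. On the event $\|Y\|_E\le1$, put $\eta=\max\{\|Y\|_E,K^{-1/2}\}$. By \eqref{dual2} with $u=2$, Proposition \ref{decay} applies to $h=e^{-tQ}Y/\eta$. Using \eqref{conv} and \eqref{Ytail}, we obtain
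\[
d_x(t)\le\PP(\|Y\|_E>1)+C\sqrt R\,\big(\E[1\wedge\|Y\|_E]+\sqrt R\big)\le CR.
\]
Now let $R\downarrow\cR_x(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Theorem \ref{main}, cut-off at $t_\e$ means that $\cR^{(\e)}(\rho t_\e)$ tends to $\infty$ for $\rho<1$ and to $0$ for $\rho>1$. Similarly, window cut-off means that for every $R>0$ there is $\rho>0$ such that
\[
\cR^{(\e)}(t_\e+\rho w_\e)\le R<\cR^{(\e)}(t_\e-\rho w_\e)\qquad\text{for all small }\e.
\]
Since $\cR^{(\e)}$ is non-increasing, these are the stated conditions.
\end{proof}

In the remaining proofs we often omit the index $\e$. We shall use two observations. First, the solutions started at $x$ and at $m$ differ by $e^{-tQ}(x-m)$. As in \cite{BP}, the triangle inequality therefore gives
\begin{equation}\label{tri}
\big|d_x(t)-\Delta(X_\infty,e^{-tQ}(x-m))\big|\le d_m(t).
\end{equation}
Second, if $m$ is a centre of the law of $X_\infty$, then
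\begin{equation}\label{centre}
1\wedge\Lambda_m(\lambda)\le C\Psi_\infty(\lambda).
\end{equation}
Indeed, the event $|\ip\lambda{X_\infty}-B(\lambda)|\ge|\ip\lambda m-B(\lambda)|$ has probability at least $1/(d+1)$, while $\E[1\wedge(\ip\lambda{X_\infty}-B(\lambda))^2]\le C\Psi_\infty(\lambda)$ by Lemma \ref{tails} ii).

\begin{proof}[Proof of Theorem \ref{prof}]
Assume cut-off at $t_\e$. By a diagonal argument there are times $s=s_\e<u=u_\e$ with $u/s\to1$, $d_x(s)\to1$ and $d_x(u)\to0$. By Theorem \ref{main}, $\cR_x(u)\to0$. We claim that $d_m(s)\to0$.

Fix $K>0$. Let $\Gamma_s(\lambda)\le K$, and put $\eta=e^{sQ^T}\lambda$ and $\lambda'=e^{-uQ^T}\eta$. Then $\Psi_s(\eta)\le K$. By Lemma \ref{doubling}, $\Gamma_u(\lambda')=\Psi_u(\eta)\le2K$ for small $\e$. Once $\cR_x(u)<1/(2K)$, this implies $\Psi_\infty(\lambda')\le\Lambda_x(\lambda')\le\cR_x(u)$. Using Lemma \ref{doubling} again, we get
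\[
\Psi_\infty(\lambda)=\Psi_u(\eta)-\Psi_s(\eta)+\Psi_\infty(\lambda')\le\big((u/s)^C-1\big)K+\cR_x(u).
\]
The right-hand side tends to $0$. By \eqref{centre}, $\Lambda_m\to0$ uniformly on $\{\Gamma_s\le K\}$, so $\limsup\cR_m(s)\le1/K$. Since $K$ is arbitrary, Theorem \ref{main} proves the claim.

By \eqref{tri}, $d_x(t)-D(t)\to0$ uniformly over $t\ge s$. In particular, $D(s)\to1$. The second identity in \eqref{dec} gives $\Delta(X_\infty,e^{-rQ}h)\le\Delta(X_\infty,h)$ for $r\ge0$, so $D$ is non-increasing. Hence both $d_x$ and $D$ tend to $1$ uniformly on $(0,s]$. The assertion about profiles now follows from Theorem \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
The process $A(X-m)$ solves a system with matrix $AQA^{-1}$. We may therefore assume that $A=\mathrm{Id}$ and $m=0$. By Lemma \ref{id} ii), $Z$ is infinitely divisible, and $\Psi_\infty\to\Psi_Z$ and $B\to B_Z$ locally uniformly. For $\lambda\ne0$, the variable $\ip\lambda Z$ has no atom, so it has a Gaussian part or an infinite L\'evy measure. Hence $\Psi_Z(u\lambda)\uparrow\infty$ as $u\to\infty$. It follows that $\Psi_Z>0$ away from $0$ and, by Dini's theorem, that $\Psi_Z(\lambda)\to\infty$ as $|\lambda|\to\infty$.

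Consequently there are $c_0,r>0$ such that, for small $\e$, we have $\Psi_\infty\ge c_0$ on $\{|\lambda|\ge1\}$ and $\Psi_\infty<c_0$ on $\{|\lambda|\le r\}$. Since $\Psi_\infty(e^{-tQ^T}\lambda)\le\Psi_\infty(\lambda)$, this gives $\|e^{-tQ}\|\le1/r$ for all $t\ge0$. Taking $u=t/d$ in \eqref{CH}, we obtain
\begin{equation}\label{gap}
\|e^{-tQ}\|\le Me^{-\gamma t/d}\quad\text{for }t\ge0,\qquad\text{where }M=2^d/r.
\end{equation}

Let $s=s_\e$ be any times with $\gamma s\to\infty$. By \eqref{gap}, $\Psi_s(\lambda)=\Psi_\infty(\lambda)-\Psi_\infty(e^{-sQ^T}\lambda)$ converges to $\Psi_Z(\lambda)$ locally uniformly. So for every $K\ge1$ there is $L$ such that $\{\Psi_s\le K\}\subset\{|\lambda|<L\}$ for small $\e$. This has two consequences.

First, the sets $\{\Gamma_s\le K\}=e^{-sQ^T}\{\Psi_s\le K\}$ shrink to $\{0\}$, so $\Lambda_0\to0$ uniformly on them. Hence $\cR_0(s)\to0$ and $d_0(s)\to0$.

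Second, $\cK_s(h)\ge K$ for $|h|\le1/L$. For such $h$, Proposition \ref{decay} gives $\Delta(X_\infty,h)\le\Delta(I_s,h)\le CK^{-1/2}$. Let $V$ be an independent vector with a continuous density supported in the ball of radius $1/L$. Then $\TV(X_\infty,X_\infty+V)\le CK^{-1/2}$, and the same bound holds for $Z$ by lower semicontinuity. The densities of $X_\infty+V$ converge pointwise to that of $Z+V$, so $\TV(X_\infty+V,Z+V)\to0$ by Scheff\'e's lemma. Since $K$ is arbitrary, $Z$ has a density and $\TV(X_\infty,Z)\to0$.

Combining these facts with \eqref{tri}, we have shown that
\begin{equation}\label{approx}
\sup_{t\ge s}|d_x(t)-\Delta(Z,v(t))|\to0\qquad\text{whenever }\gamma s\to\infty.
\end{equation}

Suppose that $\gamma\tau\to\infty$. Then $|v(\tau)|=1$, and \eqref{gap} gives
\[
|v(\tau+u)|\le Me^{-\gamma u/d}\quad(u\ge0),\qquad|v(\tau-u)|\ge M^{-1}e^{\gamma u/d}\quad(0\le u\le\tau).
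\]
By \eqref{approx} with $s=\tau/2$ and Lemma \ref{tv} iv), there is window cut-off at $(\tau,1/\gamma)$. On $(0,\tau/2]$, both $d_x(t)$ and $\Delta(Z,v(t))$ tend to $1$ uniformly. So \eqref{approx} extends to all $t>0$.

Conversely, suppose that there is cut-off at $t_\e$, and put $t=2t_\e$. There is a unit vector $\eta$ such that $\lambda=e^{-tQ^T}\eta$ satisfies $|\lambda|\ge e^{-\gamma t}$. The numbers $\Gamma_t(\lambda)\le\Psi_\infty(\eta)$ are bounded, and $\cR_x(t)\to0$. Hence $\Psi_\infty(\lambda)\to0$, so $\lambda\to0$ and $\gamma t_\e\to\infty$. If $\tau\le t_\e/4$ along a subsequence, then $v(t_\e/2)\to0$ along it by \eqref{gap}, and $d_x(t_\e/2)\to0$ by \eqref{approx}. This contradicts cut-off at $t_\e$. Therefore $\gamma\tau\to\infty$.
\end{proof}

\subsection{Proofs of the further results}

\begin{proof}[Proof of Corollary \ref{small}]
Modulo $H$, the drift of $\sqrt\e\,\xi$ is $\sqrt\e\,a$. By Lemma \ref{degen} ii) and Theorem \ref{main}, $d^{(\e)}\equiv1$ unless $\sqrt\e\,a-Qx_0\in H$. If the latter holds for all small $\e$, then $a,x_0\in H$. Conversely, if $a,x_0\in H$, we restrict the system to $H$. There the law of $X_\infty$ charges no hyperplane, by Lemmas \ref{degen} i) and \ref{id} iii). Theorem \ref{prod} applies with $A_\e=\e^{-1/2}\mathrm{Id}$, $m_\e=0$ and $Z=X_\infty$. Since $x_0\ne0$, we have $\tau_\e\to\infty$.
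\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
We first note that, along any sequence of such systems and of numbers $h\ne0$,
\begin{equation}\label{equiv1}
\Delta(X_\infty,h)\to0\iff\Psi_\infty(1/h)\to\infty,\qquad\Delta(X_\infty,h)\to1\iff\Psi_\infty(1/h)\to0.
\end{equation}
Indeed, $\Delta(X_\infty,h)\le\Delta(I_t,h)$, and $\cK_t(h)=\Psi_t(1/h)\uparrow\Psi_\infty(1/h)$ as $t\to\infty$. So Propositions \ref{overlap} and \ref{decay} give the required upper bounds. For the lower bounds, comparing characteristic functions at $1/h$ gives $\Delta(X_\infty,h)\ge ce^{-2\Psi_\infty(1/h)}$. Moreover, by Lemma \ref{tails} ii), $X_\infty/h$ lies within $1/3$ of $B(1/h)$ with probability at least $1-C\Psi_\infty(1/h)$. Hence $\Delta(X_\infty,h)\ge1-C\Psi_\infty(1/h)$.

Put $L_\e(K)=\ln(|x_\e-m_\e|r_\e(K))$. For $x\neq m$ and $h=e^{-\gamma t}(x-m)$, we have $\Psi_\infty(1/h)>K$ if and only if $\gamma t>L(K)$. By \eqref{equiv1}, the condition in the corollary says exactly that $D(\rho t_\e)$ tends to $1$ for $\rho<1$ and to $0$ for $\rho>1$. (Both fail if $x=m$ along a subsequence.) By Theorem \ref{prof}, the condition is necessary.

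Conversely, assume the condition, and let $s=t_\e/2$. For fixed $\delta,K>0$ we have $\ln(r(K)/r(\delta))=o(\gamma s)$. So, uniformly over all $\lambda$ with $\Psi_\infty(\lambda)\ge\delta$,
\[
\Gamma_s(\lambda)\ge\Gamma_s(r(\delta))=\Psi_\infty\big(e^{\gamma s}r(\delta)\big)-\delta\longrightarrow\infty.
\]
Together with \eqref{centre}, this gives $\cR_m(s)\to0$, hence $d_m(s)\to0$. Cut-off now follows from \eqref{tri} and the monotonicity of $d_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ave}]
The process $\overline X^{(n)}$ solves \eqref{sde} with the noise $\sqrt{\e_n}\,n^{-1}\sum_{i\le n}\xi^{(i)}$, where the $\xi^{(i)}$ are independent copies of $\xi$. The truncated variance of its limit is $r\mapsto n\Psi_\infty(\sqrt{\e_n}\,r/n)$. So \eqref{avecrit} is the condition of Corollary \ref{one}.

i) Since $X_\infty$ is integrable, the law of large numbers gives $m_n\to0$. As $r\downarrow0$, we have $\Psi_\infty(r)\ge r^2\Psi_\infty(1)$ and $\Psi_\infty(r)=O(r^p)$ for every $p<2$. Hence $\Psi_\infty^{-1}(K/n)=n^{-1/2+o(1)}$, and \eqref{avecrit} holds.

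ii) The variance of $X_\infty$ is $\sigma^2/(2\gamma)$. By the central limit theorem, Theorem \ref{prod} applies with the normalisation $\sqrt{n/\e_n}$, the centring $\sqrt{\e_n}\,\E X_\infty$ and $Z=\sigma\mathcal N/\sqrt{2\gamma}$. Since $v_n(t_n+\rho/\gamma)\to e^{-\rho}x_0$, the profile is $\Delta(Z,e^{-\rho}x_0)$, which is the stated function.

iii) Fix $\alpha\in(\max\{p,1\},2)$. Choose an increasing sequence $R_k\ge2$ with $\sum_{j<k}R_j^2\le\ln R_k$. Let $\xi$ be the compound Poisson process with L\'evy measure
\[
\nu=\frac\gamma2\sum_kR_k^{-\alpha}\big(\delta_{R_k}+\delta_{-R_k}\big).
\]
It is symmetric and has a finite moment of order $p$, and we can take $m_n=0$. We have
\[
\Psi_\infty(r)=\sum_jR_j^{-\alpha}g(R_jr),\qquad g(v)=\begin{cases}v^2/2,&v\le1,\\ 1/2+\ln v,&v\ge1.\end{cases}
\]
Let $0<K<1-\alpha/2$ and $r=R_k^{K-1}$. As $k\to\infty$, the term $j=k$ is equivalent to $KR_k^{-\alpha}\ln R_k$. The terms $j<k$ contribute at most $R_k^{2K-2}\ln R_k=o(R_k^{-\alpha})$. The terms $j>k$ also contribute $o(R_k^{-\alpha})$, since $R_{j+1}\ge e^{R_j^2}$. With $n_k=\lfloor R_k^\alpha/\ln R_k\rfloor$, we therefore have $n_k\Psi_\infty(R_k^{K-1})\to K$ for every such $K$. By monotonicity, $\Psi_\infty^{-1}(K/n_k)=R_k^{K-1+o(1)}$. For $n=n_k$ and $\e_n=1/n$, the left-hand side of \eqref{avecrit} thus equals
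\[
\big(\tfrac32\alpha-1+K+o(1)\big)\ln R_k .
\]
These sequences are not equivalent for different values of $K$, so \eqref{avecrit} fails for every choice of $t_n$.
\end{proof}

\appendix
\section{Tools}

The first lemma lists standard properties of total variation.

\begin{lemma}\label{tv}
\begin{itemize}
\item[i)] $\TV$ does not increase when the same measurable map is applied to both arguments, or when the same independent summand is added to them. It is lower semicontinuous under convergence in law.
\item[ii)] $\Delta(U,h)$ is at most the mean of the same quantity computed for conditional laws of $U$. If $(Y,\tilde Y)$ is independent of $U$, then $\TV(U+Y,U+\tilde Y)\le\E\,\Delta(U,Y-\tilde Y)$.
\item[iii)] $1-\TV(U,V)$ is the mass of the minimum of the two laws. It is also the largest value of $\PP(U=V)$ over all couplings.
\item[iv)] $\Delta(U,h)\to1$ as $|h|\to\infty$. If $U$ has a density, then $\Delta(U,\cdot)$ is uniformly continuous.
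\end{itemize}
\end{lemma}

\begin{lemma}\label{id}
Let $Z$ and $Z_n$ be infinitely divisible vectors.
\begin{itemize}
\item[i)] $\Psi_Z$ is even and continuous, $\sqrt{\Psi_Z}$ is subadditive, and $\Psi_Z(\lambda)\le\Psi_Z(u\lambda)\le u^2\Psi_Z(\lambda)$ for $u\ge1$. Moreover, $|\E e^{i\ip\lambda Z}|\ge e^{-2\Psi_Z(\lambda)}$.
\item[ii)] If $Z_n\to Y$ in law, then $Y$ is infinitely divisible, and $\Psi_{Z_n}(\lambda_n)\to\Psi_Y(\lambda)$ and $B_{Z_n}(\lambda_n)\to B_Y(\lambda)$ whenever $\lambda_n\to\lambda$.
\item[iii)] $\sup_{y\in\R}\PP(|\ip\lambda Z-y|\le2)\le C\,\Psi_Z(\lambda)^{-1/2}$, with an absolute constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from the subadditivity of $1\wedge|y|$, Minkowski's inequality and $1-\cos y\le2(1\wedge y^2)$. Part ii) is the convergence theorem for infinitely divisible laws \cite[Theorem 8.7]{Sa}, applied to $\ip{\lambda_n}{Z_n}$. Part iii) is the classical concentration inequality of Le Cam and Esseen, see \cite[Chapter III]{Pe}.
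\end{proof}

\begin{lemma}\label{tails}
Let $E\subset\R^d$ be non-empty and let $Z$ be infinitely divisible.
\begin{itemize}
\item[i)] If $E$ is bounded, there are $\lambda_1,\dots,\lambda_k\in E$, with $k\le d$, such that every element of $E$ is a linear combination of them with coefficients in $[-2,2]$.
\item[ii)] If $\Psi_Z+B_Z^2\le R$ on $E$, then $\E[1\wedge\|Z\|_E^2]\le CR$ and $\PP(\|Z\|_E\le C(1+R))\ge\frac12e^{-dR}$.
\item[iii)] If $\Psi_Z\le R$ on $E$, there is $m\in\R^d$ with $\PP(\|Z-m\|_E>1)\le CR$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Choose in $E$ a basis of the span of $E$ whose volume is at least half the supremum of such volumes, and use Cramer's rule.

ii) By monotone convergence we may assume that $E$ is bounded. Then $\|y\|_E\le2\sum_j|\ip{\lambda_j}y|$. Let $\Pi$ be the L\'evy measure of $Z$, and let $\Omega=\{y:\max_j|\ip{\lambda_j}y|>1\}$. Then $\Pi(\Omega)\le dR$. Write $Z=Z'+Z''$ with independent terms, where $Z''$ is the sum of the jumps in $\Omega$. Thus $\PP(Z''=0)\ge e^{-dR}$. The variable $\ip{\lambda_j}{Z'}$ has variance at most $R$. Its mean is $B_Z(\lambda_j)-\int_\Omega\chi(\ip{\lambda_j}y)\Pi(\ud y)$, which has modulus at most $\sqrt R+dR$. Hence $\E\|Z'\|_E^2\le C(R+R^2)$. Both claims follow, the first being trivial for $R\ge1$.

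iii) Apply ii) to the difference of two independent copies of $Z$, whose truncated mean vanishes, and use Fubini's theorem.
\end{proof}

Let $\cV$ be the set of real functions $f$ on $\R$ that satisfy $P(\ud/\ud s)f=0$ for some real monic polynomial $P$ of degree at most $d+1$ with all its roots in the closed unit disc. This set is stable under translation, differentiation, multiplication by constants, and the maps $f\mapsto f(u\,\cdot)$ for $0<u\le1$. Put $[f]=\sup_{[-1,1]}(|f|+|f'|+|f''|)$.

\begin{lemma}\label{exppol}
There are $\theta\in(0,1/2]$ and a function $\omega$ with $\omega(0+)=0$, both depending only on $d$, such that every $f\in\cV$ satisfies the following.
\begin{itemize}
\item[i)] $[f]^2\le C\int_0^1f^2\,\ud s$ and $1\wedge[f]^2\le C\int_0^1(1\wedge f^2)\,\ud s$.
\item[ii)] If $f\neq0$, then $\Leb\{s\in[0,1]:|f(s)|\le\delta\sup_{[0,1]}|f|\}\le\omega(\delta)$.
\item[iii)] $\big|\int_0^1e^{if(s)}\ud s\big|\le\big(1+\int_0^1f'(s)^2\,\ud s\big)^{-\theta}$.
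\end{itemize}
\end{lemma}

\begin{proof}
We may take $P$ of degree exactly $d+1$. The pairs formed by such a polynomial and a unit vector of initial data make up a compact set. The corresponding solutions are non-zero analytic functions and depend continuously on the pair. Hence $\cV_1=\{f\in\cV:\int_0^1f^2\ud s=1\}$ is compact in $\mathcal C^k[-1,1]$ for every $k$.

This gives the first inequality in i). The second follows by applying the first to $f/\max\{1,[f]\}$. For ii), note that if $f_n\to f$ in $\cV_1$ and $\delta_n\to0$, then on $[0,1]$ we have $\limsup\Leb\{|f_n|\le\delta_n\}\le\Leb\{f=0\}=0$.

For iii), we may write $f=f(0)+rF$, with $r>0$, $F(0)=0$ and $F'\in\cV_1$. By compactness and uniqueness for the differential equation, $\max_{1\le k\le d+1}|F^{(k)}|\ge c$ on $[0,1]$, and the derivatives of $F$ up to order $d+2$ are bounded by $C$. So $[0,1]$ splits into at most $C$ intervals, on each of which $|F^{(k)}|\ge c/2$ for one $k\in\{1,\dots,d+1\}$. On such an interval the integral of $e^{irF}$ has modulus at most $Cr^{-1/k}$. This follows from integration by parts for $k=1$, and is van der Corput's lemma for $k\ge2$, see \cite[Chapter VIII]{St}. Hence iii) holds for $r\ge r_0(d)$ with $\theta=1/(4d+4)$. For $r\le r_0$, consider
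\[
r^{-2}\Big(1-\Big|\int_0^1e^{irF}\ud s\Big|^2\Big)=\int_0^1\!\!\int_0^1\frac{1-\cos\big(r(F(s)-F(s'))\big)}{r^2}\,\ud s\,\ud s'.
\]
This extends to a continuous and strictly positive function of $(r,F')\in[0,r_0]\times\cV_1$. Therefore $|\int_0^1e^{irF}\ud s|^2\le1-cr^2\le(1+r^2)^{-c}$.
\end{proof}

In the last lemma there is no bound on the roots.

\begin{lemma}\label{level}
For $k\le d$, let $\omega_k(\delta)\in[0,\infty]$ be the smallest constant such that
\[
\Leb\{s\ge0:|f(s)-1|\le\delta\}\le\omega_k(\delta)\int_0^\infty(1\wedge f^2)\,\ud s
\]
for every real solution of $P(\ud/\ud s)f=0$, where $P$ is any real monic polynomial of degree at most $k$ whose roots have negative real parts. Then $\omega_k(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $P$ is constant, then $f=0$, so $\omega_0(\delta)=0$ for $\delta<1$. Now let $P$ be non-constant. Both sides of the inequality scale in the same way with the unit of time, so we may assume that the largest modulus of a root is one. Then $f$ and $f-1$ belong to $\cV$. Factor $P=P_0P_1$, where $P_0$ is real and monic of degree one or two, with roots on the unit circle. Put
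\[
g=P_0(0)^{-1}P_0(\ud/\ud s)f=f+a_1f'+a_2f'',\qquad|a_1|\le2,\quad|a_2|\le1.
\]
Then $P_1(\ud/\ud s)g=0$. Applying Lemma \ref{exppol} i) on each interval $J=[j,j+1]$, $j\ge0$ an integer, we get $\int_0^\infty(1\wedge g^2)\ud s\le C\int_0^\infty(1\wedge f^2)\ud s$.

Let $\delta\le1/2$. By Lemma \ref{exppol} i) again, at most $C\int_0^\infty(1\wedge f^2)\ud s$ of the intervals $J$ meet the set $\{|f-1|\le\delta\}$. If $\sup_J|f-1|\ge\sqrt\delta$, the part of this set in $J$ has measure at most $\omega(\sqrt\delta)$, by Lemma \ref{exppol} ii). Otherwise Lemma \ref{exppol} i), applied to $f-1$, gives $|g-1|\le C\sqrt\delta$ on all of $J$. Therefore
\[
\omega_k(\delta)\le C\omega(\sqrt\delta)+C\omega_{k-1}(C\sqrt\delta),
\]
and the right-hand side tends to $0$.
\end{proof}

\end{document}
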